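\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lay}{\mathcal{S}}

\title{Slopes and the Cohomology of Toric Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Pagaria's theorem that toric arrangements with the same poset of layers can have different integral cohomology rings.
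The rings are told apart by the eigenvalues of a $3\times 3$ matrix modulo $n$.
We also verify by hand his example of two arrangements with the same arithmetic matroid and different rational cohomology rings.
\end{abstract}

\maketitle

\section*{Introduction}
A central toric arrangement consists of the kernels of finitely many characters of a complex torus.
Its main combinatorial invariant is the poset of layers, which records the components of all the intersections.
Coarser invariants are the arithmetic matroid \cite{DM13} and the matroid over $\Z$ \cite{FM16}.
One would like to know how much these objects say about the cohomology ring of the complement.

For hyperplane arrangements the intersection lattice determines the integral cohomology ring \cite{OS80}.
For toric arrangements the arithmetic matroid determines the Betti numbers (see \cite{Loo93,DP05,Moc12}) and the poset of layers determines the rational ring \cite{CDDMP}.
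Callegaro and Delucchi asked whether the poset also determines the integral ring, and showed that it does not determine it as an algebra over the cohomology of the torus (see \cite[Section 7.3]{CD17}, and also \cite[Section 7]{Pag19a}).
Pagaria \cite{Pag19b} answered their question in the negative.
His proof, the only one we know of, starts from a presentation of the cohomology ring.
It finds the five components of the first resonance variety by intersecting a Grassmannian with a linear space, using Schubert's degree formula and a computation with the Pl\"ucker ideal.
It then transfers these components to a covering and recovers the character lattice from their relative position.

\medskip

In Section~\ref{sect:first} we prove the same theorem (Theorem~\ref{thm:main}) with no presentation, no resonance variety and no covering.
The proof quotes no result about arrangements: it needs only winding numbers and linear algebra modulo $n$.
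Here is the idea.
The hypertorus $t_1^{a}t_2^{nb}=1$ gives a relation $(a\alpha+nb\beta)\omega=0$ among classes of degree one, and so
\[ \alpha\omega\equiv -n\lambda\,\beta\omega \pmod{n^2},\qquad \lambda=b/a\in\Z/n\Z. \]
We read this as an eigenvalue equation.
A change of basis can alter the eigenvalues $\lambda$ only by a common affine transformation.
They form an arithmetic progression for one of Pagaria's two arrangements, and not for the other.

Section~\ref{sect:second}, which is independent of Section~\ref{sect:first}, treats the second example of \cite{Pag19b}.
There the rational rings were distinguished by a resonance argument and a computer calculation.
We replace both by a count of characters of a group of order $25$.

\section{Definitions}
Let $N$ be an $r\times k$ integer matrix with primitive, pairwise non-proportional columns.
The columns are the exponent vectors of characters $\chi_1,\dots,\chi_k$ of the torus $T=(\C^*)^r$, whose coordinates we call $t_1,\dots,t_r$.

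\begin{definition}
The \emph{toric arrangement} of $N$ is the set $\A$ of the connected hypertori $H_i=\ker\chi_i$, and its \emph{complement} is $M(\A)=T\setminus\bigcup_i H_i$.
The \emph{poset of layers} $\Lay(\A)$ consists of the connected components of the sets $\bigcap_{i\in S}H_i$, for $S\subseteq[k]$, under reverse inclusion.
\end{definition}

Write $\Lambda_S\subseteq\Z^r$ for the span of the columns indexed by $S$.
The \emph{matroid over $\Z$} of $N$ assigns to $S$ the isomorphism class of $\Z^r/\Lambda_S$.
The \emph{arithmetic matroid} retains only the rank $\rk S$ of $\Lambda_S$ and the order $m(S)$ of the torsion of $\Z^r/\Lambda_S$.

Isomorphisms of cohomology rings are understood to be graded.
For a map $F\colon M(\A)\to\C^*$, let $[F]\in H^1(M(\A);\Z)$ be the class whose value on a loop is the winding number of $F$.
We put $\psi_i=[\chi_i]$ and $\omega_i=[1-\chi_i]$.
The next lemma is standard.

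\begin{lemma}\label{lemma:H1}
The classes $[t_1],\dots,[t_r],\omega_1,\dots,\omega_k$ form a basis of $H^1(M(\A);\Z)$, and $\psi_i\omega_i=0$ for all $i$.
\end{lemma}

\begin{proof}
By general position, $\pi_1(M(\A))\to\pi_1(T)$ is onto, and its kernel is normally generated by one meridian for each $H_j$.
So the classes vanishing on the meridians form a copy of $H^1(T;\Z)$.
As $\omega_i$ has value $\delta_{ij}$ on the meridian of $H_j$, the first claim follows.
The product $\psi_i\omega_i$ is pulled back by $\chi_i$ from $H^2(\C\setminus\{0,1\};\Z)=0$.
\end{proof}

\section{First example}\label{sect:first}
Let $T=(\C^*)^2$ and, as in \cite{Pag19b}, let $\A_n^a$ be the arrangement of the matrix
\[ \begin{pmatrix} 1&a&a+1\\ 0&n&n\end{pmatrix},\qquad \gcd(a(a+1),n)=1. \]

\begin{thm}[Pagaria]\label{thm:main}
If $n>5$ and $\gcd(n,6)=1$, then $\Lay(\A_n^1)\simeq\Lay(\A_n^2)$, while the rings $H^\bullet(M(\A_n^1);\Z)$ and $H^\bullet(M(\A_n^2);\Z)$ are not isomorphic.
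\end{thm}

It costs nothing to work more generally.
Fix $n\geq2$.
We say that $\A$ has \emph{level $n$} if it is given by $k\geq2$ distinct characters
\[ \chi_i=t_1^{a_i}t_2^{nb_i},\qquad a_i>0,\quad \gcd(a_i,nb_i)=1. \]
Its \emph{slopes} are the elements $\lambda_i=b_i/a_i$ of $\Z/n\Z$.
The sign $\equiv$ denotes congruence modulo $n$, both for integers and for cohomology classes.

Put $H^1=H^1(M(\A);\Z)$, $\alpha=[t_1]$ and $\beta=[t_2]$, so that $\psi_i=a_i\alpha+nb_i\beta$.
Lemma~\ref{lemma:H1} provides coordinates $x,y,\rho_1,\dots,\rho_k$ on $H^1$:
\[ u=x(u)\,\alpha+y(u)\,\beta+\sum_i\rho_i(u)\,\omega_i. \]

We test products in the classical way, by restricting them to tori.
Call a pair of linear forms $f,g\colon H^1\to\Z$ a \emph{toral pair} if there is a map $\varphi\colon S^1\times S^1\to M(\A)$ with $\varphi^*u=f(u)e_1+g(u)e_2$ for all $u$, where $e_1,e_2$ is the usual basis of $H^1(S^1\times S^1;\Z)$.
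Then $\varphi^*(uv)=\bigl(f(u)g(v)-f(v)g(u)\bigr)e_1e_2$.
Hence
\begin{equation}\label{eq:toral}
uv=0\quad\Longrightarrow\quad f(u)g(v)=f(v)g(u),
\end{equation}
and the same implication holds with $\equiv$ on both sides.

\begin{lemma}\label{lemma:tori}
For an arrangement of level $n$ and for each $i$, the following pairs are toral:
\begin{enumerate}
\item[(a)] $(x,y)$;
\item[(b)] $(\rho_i,\sum_{j\neq i}\rho_j)$;
\item[(c)] $(\rho_i,g_i)$, for a form $g_i$ such that $g_i\equiv a_iy$ and $g_i(\alpha)=-nb_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the torus $|t_1|=\frac12$, $|t_2|=1$ we have $|\chi_j|<1$ for all $j$, so every $\omega_j$ restricts to zero.
This gives (a).

The other two tori are thin tubes around $H_i$.
Let $C\subset\C^*$ be either a small circle centred at $1$ or the circle $|w|=2$.
For $|z|=1$, $w\in C$ and a sufficiently small $\varepsilon>0$, set
\[ \varphi(z,w)=\bigl((1+\varepsilon z)\,w^{-nb_i},\;w^{a_i}\bigr). \]
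Then $\chi_j\circ\varphi=(1+\varepsilon z)^{a_j}w^{nd_j}$, where $d_j=a_ib_j-a_jb_i$ vanishes only for $j=i$.
Thus $\varphi$ lands in $M(\A)$, and the functions
\[ t_1,\qquad t_2,\qquad 1-\chi_i,\qquad 1-\chi_j\quad(j\neq i) \]
become homotopic, as maps $S^1\times C\to\C^*$, to
\[ w^{-nb_i},\qquad w^{a_i},\qquad z,\qquad 1-w^{nd_j}. \]
So the circle $|z|=1$ gives the form $\rho_i$.
Along the small circle $C$ the four winding numbers are $0,0,0,1$, which gives (b).
Along $|w|=2$ they are $-nb_i$, $a_i$, $0$ and $\max(nd_j,0)$, which gives (c).
\end{proof}

\begin{lemma}\label{lemma:slopes}
Let $\A$ and $\A'$ have level $n$, and let $D=\diag(\lambda_i)$ and $D'=\diag(\lambda'_j)$ be their matrices of slopes.
If $H^\bullet(M(\A);\Z)\simeq H^\bullet(M(\A');\Z)$, then $D$ is conjugate over $\Z/n\Z$ to $\sigma D'+\tau I$, for some $\sigma,\tau\in\Z/n\Z$ with $\sigma$ invertible.
\end{lemma}

\begin{proof}
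Identify the two rings.
Then $H^1$ has a second basis $\alpha',\beta',\omega'_1,\dots,\omega'_k$, and $\psi'_j\omega'_j=0$ for $\psi'_j=a'_j\alpha'+nb'_j\beta'$.
In particular $\alpha'\omega'_j\equiv0$.
We test these relations of $\A'$ on the tori of $\A$.

\emph{Step 1.}
If $uv\equiv0$, then $y(u)\,v\equiv y(v)\,u$.
Indeed, the two sides have the same $y$-coordinate, their $x$-coordinates are congruent by (a), and their $\rho_i$-coordinates are congruent by (c).
Take $u=\alpha'$ and $v=\omega'_j$, which are part of a basis.
We get $y(\alpha')\equiv y(\omega'_j)\equiv0$, and so $y(\beta')$ is invertible modulo $n$, because $y$ is onto.
Therefore
\[ \alpha,\omega_1,\dots,\omega_k\qquad\text{and}\qquad\alpha',\omega'_1,\dots,\omega'_k \]
are two bases of the same module $W=\ker(y\colon H^1/nH^1\to\Z/n\Z)$.

\emph{Step 2.}
Modulo $n$, the class $\alpha'$ annihilates the second basis of $W$, so it annihilates the first.
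Given $i$, choose $j\neq i$ and apply (b) to $\alpha'\omega_j\equiv0$.
The result is $\rho_i(\alpha')\equiv0$.
Hence
\[ \alpha'=c\,\alpha+n\gamma\qquad\text{for some } c\in\Z,\ \gamma\in H^1. \]
The change of basis in $W$ is thus block triangular, and its diagonal blocks $c$ and $R=(\rho_i(\omega'_j))_{i,j}$ are invertible modulo $n$.

\emph{Step 3.}
Apply (c) to the exact relation $\psi'_j\omega'_j=0$:
\[ R_{ij}\,g_i(\psi'_j)=\rho_i(\psi'_j)\,g_i(\omega'_j). \]
By Steps 1 and 2, both factors on the right are divisible by $n$.
On the left,
\[ \frac{g_i(\psi'_j)}{n}=a'_j\bigl(-cb_i+g_i(\gamma)\bigr)+b'_j\,g_i(\beta')
\equiv a_ia'_j\bigl(-c\lambda_i+y(\gamma)+y(\beta')\lambda'_j\bigr). \]
It follows that $c\lambda_iR_{ij}\equiv R_{ij}\bigl(y(\beta')\lambda'_j+y(\gamma)\bigr)$ for all $i,j$.
In matrix form, this is $c\,R^{-1}DR=y(\beta')D'+y(\gamma)I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
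Each arrangement has three connected hypertori.
As $\chi_3=\chi_1\chi_2$, any two of them meet in the same $n$ points, given by $t_1=t_2^n=1$.
So the posets are isomorphic.

The matrices of slopes are $D'=\diag(0,1,\frac12)$ for $\A_n^1$ and $D=\diag(0,\frac12,\frac13)$ for $\A_n^2$.
The equation
\[ \det\bigl(3X-\tr(X)I\bigr)=0 \]
holds for $X=D'$, and it is preserved by conjugation and by $X\mapsto\sigma X+\tau I$.
If the rings were isomorphic, then by Lemma~\ref{lemma:slopes} it would hold in $\Z/n\Z$ for $X=6D=\diag(0,3,2)$.
For this matrix the determinant is $(-5)\cdot4\cdot1=-20$, and no odd $n>5$ divides $20$.
\end{proof}

\begin{remark}
The proof goes through unchanged with coefficients in $\Z/n^2\Z$, so these coefficients already distinguish the two complements.
Moreover, for a prime $n\geq3$ the arrangements $\A_n^1,\dots,\A_n^{n-2}$ share one poset and have at least $(n-2)/6$ different integral rings.
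Indeed, the affine invariant $(\lambda_2-\lambda_1)/(\lambda_3-\lambda_1)=1+1/a$ determines $a$, and three slopes have six orderings.
\end{remark}

\section{Second example}\label{sect:second}
Now let $T=(\C^*)^3$ and, again as in \cite{Pag19b}, let $\A$, $\A'$, $\A''$ be the arrangements of
\[ N=\begin{pmatrix}1&1&1&3\\0&5&0&5\\0&0&5&5\end{pmatrix},\quad
N'=\begin{pmatrix}1&4&1&6\\0&5&0&5\\0&0&5&5\end{pmatrix},\quad
N''=\begin{pmatrix}1&0&0&1\\0&1&0&1\\0&0&1&1\end{pmatrix}. \]
In both $N$ and $N'$ the last column is the sum of the others, and any three columns form a basis of $\Lambda=\Z\oplus5\Z\oplus5\Z$.
So any three hypertori meet in the group $G=\{t_1=t_2^5=t_3^5=1\}$.
If $M$ is either $M(\A)$ or $M(\A')$, then $(\chi_1,\chi_2,\chi_3)\colon M\to M(\A'')$ is a Galois covering with group $G$.

Write the columns of $N$ or $N'$ as $(a_i,5v_i)$ with $v_i\in\Z^2$.
For $i<j$ let $\theta_{ij}$ be the character with exponent vector $(0,a_iv_j-a_jv_i)$, so that $\theta_{ij}^5=\chi_j^{a_i}\chi_i^{-a_j}$.
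The vectors $a_iv_j-a_jv_i$ are the following.
\[ \begin{array}{c|cccccc}
ij&12&13&14&23&24&34\\ \hline
\A&(1,0)&(0,1)&(1,1)&(-1,1)&(-2,1)&(1,-2)\\
\A'&(1,0)&(0,1)&(1,1)&(-1,4)&(-2,4)&(1,-5)
\end{array} \]
Let $L_{ij}$ be the line spanned by $\theta_{ij}|_G$ in the character group $\widehat G=\F_5^2$.
Reducing the table modulo $5$, we see that
\begin{equation}\label{eq:lines}
\text{the six lines $L_{ij}$ are distinct for $\A$, whereas $L_{12}=L_{34}$ for $\A'$.}
\end{equation}
In dual form this observation appears in \cite{Pag19b}, and the comparison of posets below is essentially the one made there.

\begin{thm}[Pagaria]\label{thm:posets}
The matrices $N$ and $N'$ have the same matroid over $\Z$, and hence the same arithmetic matroid, but $\Lay(\A)\not\simeq\Lay(\A')$.
\end{thm}

\begin{proof}
For both matrices, $\Z^3/\Lambda_S$ is $\Z^3$ if $S=\emptyset$, $\Z^2$ if $|S|=1$, and $(\Z/5\Z)^2$ if $|S|\geq3$.
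Let $S=\{i,j\}$.
The torsion of $\Z^3/\Lambda_S$ is cyclic, because the columns are primitive.
It embeds in $\Z^3/\Lambda=(\Z/5\Z)^2$, because $\Lambda_S$ is a direct summand of $\Lambda$.
It contains the class of $\theta_{ij}$, which is nonzero.
So it is generated by this class, and $\Z^3/\Lambda_S\simeq\Z\oplus\Z/5\Z$.

Consequently $H_i\cap H_j$ has five components, on which $\theta_{ij}$ takes five different constant values.
They meet the set $G$ of zero-dimensional layers in the five level sets of $\theta_{ij}|_G$.
By \eqref{eq:lines}, two distinct one-dimensional layers of $\A$ share at most one point of $G$, while $\A'$ has two that share five.
\end{proof}

\begin{prop}[Pagaria]\label{prop:rational}
The algebras $H^\bullet(M(\A);\Q)$ and $H^\bullet(M(\A');\Q)$ are not isomorphic.
\end{prop}

It suffices to work over $\C$.
We write $H^d=H^d(M;\C)=\bigoplus_{\eta\in\widehat G}H^d_\eta$ for the decomposition under $G$; the invariant part $H^d_1$ is $H^d(M(\A'');\C)$.
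We quote two classical facts.

First, for a matrix of rank $r$, the Poincar\'e polynomial of the complement in $(\C^*)^r$ is
\[ \sum_{S}(-1)^{|S|-\rk S}\,m(S)\,t^{\rk S}(1+t)^{r-\rk S} \]
(see \cite{Loo93} and \cite[Corollary 5.12]{Moc12}).
This gives $1+7t+41t^2+110t^3$ for $M$ and $1+7t+17t^2+14t^3$ for $M(\A'')$.
So $G$ acts trivially on $H^0$ and $H^1$, and $\sum_{\eta\neq1}\dim H^2_\eta=24$.

Second, represent $\psi_i$ and $\omega_i$ by the forms $\dlog\chi_i$ and $\dlog(1-\chi_i)$, dropping the factor $2\pi\sqrt{-1}$.
Let $\Gamma_{ij}\simeq\C^*$ be the identity component of $H_i\cap H_j$.
Since $H_i$ and $H_j$ are transversal, there is a double residue map $\Res_{ij}\colon H^d\to H^{d-2}(\Gamma_{ij}\setminus G;\C)$ \cite{Ler59}.
It sends a closed form $\omega_i\wedge\omega_j\wedge\xi$, with $\xi$ holomorphic near $\Gamma_{ij}\setminus G$, to the restriction of $\xi$.
It kills the closed forms that have no pole along one of $H_i$, $H_j$.

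\begin{lemma}\label{lemma:characters}
For $\eta\neq1$, let $\nu(\eta)$ be the number of pairs $i<j$ with $\eta\in L_{ij}$.
Then $H^2_\eta$ has a basis of $\nu(\eta)$ classes $e$, each with $\dim(H^1\cdot e)=3$.
Moreover $\dim H^3_\eta=\nu(\eta)+3$.
\end{lemma}

\begin{proof}
Consider the $24$ forms $e=\theta_{ij}^s\,\omega_i\wedge\omega_j$, with $i<j$ and $1\leq s\leq4$; forms of this kind are used in \cite{DP05,CDDMP}.
Each $\omega_i$ is a function times $\psi_i$, and $\dlog\theta_{ij}$ is a combination of $\psi_i$ and $\psi_j$.
So $e$ is closed and is annihilated by $\omega_i,\omega_j,\psi_i,\psi_j$.
It has character $\theta_{ij}^s|_G$.
Its residue $\Res_{ij}e$ is $1$, and its other five double residues vanish.
Forms with the same character come from different pairs, so they are independent in cohomology.
Hence the $24$ forms give a basis of $\bigoplus_{\eta\neq1}H^2_\eta$.

Let $p,q$ be the two remaining indices.
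By Lemma~\ref{lemma:H1}, the space $H^1\cdot e$ is spanned by $e\omega_p$, $e\omega_q$ and $e\psi_p$.
Suppose that $e\,(c_p\omega_p+c_q\omega_q+c\,\psi_p)=0$.
Applying $\Res_{ip}$, we find that $c_p\theta_{ij}^s\omega_j$ is exact on $\Gamma_{ip}\setminus G$.
This form has residue $c_p$ at the identity, so $c_p=0$.
Likewise $c_q=0$.
Now $\Res_{ij}$ gives $c=0$, because $\chi_p$ is a nontrivial character of $\Gamma_{ij}$.
Thus $\dim(H^1\cdot e)=3$.

Finally, lifting a finite cell model of $M(\A'')$ shows that $H^\bullet$ is the cohomology of a finite complex of free $\C[G]$-modules of finite rank.
So each $H^\bullet_\eta$ has the Euler characteristic of $M(\A'')$, which is $-3$.
For $\eta\neq1$ this reads $\nu(\eta)-\dim H^3_\eta=-3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rational}]
We compare the dimensions of $H^1\cdot H^2=\bigoplus_\eta H^1\cdot H^2_\eta$.
The summand for $\eta=1$ depends only on $\A''$.
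For $\eta\neq1$, Lemma~\ref{lemma:characters} gives $\dim(H^1\cdot H^2_\eta)\leq3\nu(\eta)$.
Equality holds if $\nu(\eta)\leq1$, and it fails if $\nu(\eta)\geq2$, since then $\dim H^3_\eta<3\nu(\eta)$.
We have $\sum_{\eta\neq1}\nu(\eta)=24$.
So, by \eqref{eq:lines}, the nontrivial characters contribute exactly $72$ for $\A$ and less than $72$ for $\A'$.
\end{proof}

\end{document}
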